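# On the Optimal Control of the One-Phase Stefan Problem in Any Dimension. Differentiability and Global Convergence of the Gradient Method

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the one-phase Stefan problem in a bounded Lipschitz domain of any dimension, with bounded measurable conductivity and latent heat, controlled by a nonnegative boundary heat flux. The free boundary may be singular and may change its topology. We prove that the state is nevertheless Fréchet differentiable at every control, and that the derivative of the time-integrated temperature is globally Lipschitz. Least-squares functionals for the temperature and for the free boundary are continuously differentiable, and their gradients are given by a sharp-interface adjoint problem. For both classical inverse Stefan problems, with unknown and with given phase boundary, we obtain a gradient method that converges from every initial guess. The proofs rest on a pointwise bound for the second variation of the state and use no regularity theory for free boundaries.

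## 1 Description of Main Results

### 1.1 Introduction and Motivation

Let $\Omega\subset\mathbb R^d$, $d\ge1$, be a bounded Lipschitz domain, and let $\Gamma\subset\partial\Omega$ be a closed set of positive surface measure. Put $Q=\Omega\times(0,T)$ and $\Sigma=\Gamma\times(0,T)$. Ice at the melting temperature $0$ initially occupies the set $I=\{\gamma>0\}$, where $\gamma(x)$ is the latent heat. A heat flux $g\ge0$ enters through $\Gamma$. The temperature $u\ge 0$ satisfies

$$u_t=\operatorname{div}(a(x)\nabla u)\quad\text{in }\{u>0\},\tag{1.1}$$
$$u(x,0)=\phi(x),\tag{1.2}$$
$$a\nabla u\cdot n=g\ \text{ on }\Sigma,\qquad a\nabla u\cdot n=0\ \text{ on }(\partial\Omega\setminus\Gamma)\times(0,T),\tag{1.3}$$
$$u=0,\qquad \gamma V_n=-a\nabla u\cdot n\quad\text{on the free boundary},\tag{1.4}$$

where $n$ is the outer normal to the liquid and $V_n$ is the normal speed. There are two classical inverse problems.

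**Inverse Stefan Problem with unknown phase boundary (ISP1):** *recover $g$, $u$ and the free boundary from a measurement $\nu$ of $u$ on $\Sigma$.*

**Inverse Stefan Problem with given phase boundary (ISP2):** *find a flux $g$ that produces a prescribed motion of the free boundary.*

ISP2 goes back to Cannon and Douglas [11]. It is severely ill-posed even for $d=1$; see [17] for stability estimates. With exact data ISP1 reduces to a Dirichlet problem, so the issue there is how a least-squares method behaves, in particular with noisy data.

Abdulla [1] formulated ISP1 for $d=1$ as an optimal control problem, proved existence and convergence of the method of lines, and named Fréchet differentiability and gradient methods as the next steps. Still for $d=1$, finite differences were treated in [2] and differentiability in [4], and a gradient method was tested numerically in [3]. For $d\ge2$, existence and convergence of discretizations were proved in [5]. Two questions have, to our knowledge, remained open.

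- *Does the gradient exist when $d\ge2$?* The free boundary develops singularities [14], and the state solves a variational inequality. Solution maps of such inequalities are in general only directionally differentiable [25]. The closest result is due to Christof [12], who proved directional differentiability for parabolic obstacle problems. Optimality conditions have been obtained by regularization [6, 15]. The sharp-interface gradients used in computations [7, 21] presuppose a smooth front, and the expansions of [26] concern regular free boundaries of the elliptic problem.
- *Does the gradient method find the solution?* Least-squares functionals for these problems are not convex in general. We know of no proof of convergence from an arbitrary initial guess, even for $d=1$.

We answer both questions for (1.1)–(1.4) in every dimension. The idea is that the temperature itself solves the linearized problem. It therefore dominates every first variation near the ice. The second variation is then dominated by the time derivative of one particular first variation, which an energy estimate controls.

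Several ingredients come from earlier work. We use Duvaut's transformation [13, 16] and the fast-reaction regularization [20]. Comparison with the time derivative is the device by which Caffarelli [10] proved that the melting time is Lipschitz in $x$. Pointwise convexity of the solution map is also exploited in [12]. The tangential cone condition comes from [19], and the use of exponential weights to make convergence global is Klibanov's idea [22]. The functional in Theorem 1.4 is a Fenchel–Young loss in the sense of [9].

Our results do not contain the one-dimensional setting of [1], which allows time-dependent coefficients and an uncertain melting temperature and avoids solving a free boundary problem. Here the coefficients are independent of time, the melting temperature is constant, and each gradient step solves one obstacle problem and one linear problem. We do not treat two phases.

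### 1.2 Optimal Control Problem

Let $\rho(x)=\operatorname{dist}(x,\Gamma)$. We assume throughout that $a$ is a measurable symmetric matrix and that

$$a_0|\xi|^2\le a\xi\cdot\xi\le a_1|\xi|^2,\quad a_0>0,\qquad 0\le\gamma,\phi\in L_\infty(\Omega),\qquad\gamma\phi=0.\tag{1.5}$$

We also assume that a layer of warm liquid initially covers $\Gamma$: for some $r>0$,

$$\gamma=0\quad\text{and}\quad\phi\ge\phi_0>0\qquad\text{on }\{\rho<4r\}.\tag{1.6}$$

Nothing else is required of the shape of $I$. Constants $C,\kappa>0$ depend only on these data and on $T$, and never on the control.

Controls belong to the cone $L_2^+=\{g\in L_2(\Sigma):g\ge0\}$, and $\|\cdot\|$ denotes the norm of $L_2(\Sigma)$. We write $G=\int_0^tg$ and $H=\int_0^th$. Derivatives with respect to $g$ are taken relative to $L_2^+$; they are unique because this cone spans $L_2(\Sigma)$.

**Definition 1.1.** A weak solution of (1.1)–(1.4) is a function $0\le w\in W_2^{1,1}(Q)$ with $w(\cdot,0)=0$, together with a function $0\le\chi\le1$ equal to $1$ on $\{w>0\}$, such that for a.e. $t$ and all $v\in W_2^1(\Omega)$
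$$\int_\Omega(w_tv+a\nabla w\cdot\nabla v+\gamma\chi v)\,dx=\int_\Omega\phi v\,dx+\int_\Gamma Gv.\tag{1.7}$$
The temperature is $u=w_t$. The melting time of a point $x\in I$ is $\tau(x)=|\{t\in(0,T):w(x,t)=0\}|$.

Lemmas 2.4 and 2.5 show that $w=w(g)$ exists and is unique, that $0\le u\in L_2(0,T;W_2^1(\Omega))$, and that $\chi=\mathbf 1_{\{t>\tau(x)\}}$ on $I\times(0,T)$. Thus $\tau(g)$ describes the free boundary. Put
$$F(g)=u(g)|_\Sigma,\qquad \|f\|_\lambda^2=\int_\Sigma e^{-2\lambda t}f^2\quad(\lambda\ge0).$$
Given $\nu\in L_2(\Sigma)$, $\tau_*\in L_2(I)$, $u_*\in L_2(Q)$ and $\beta_i\ge0$, consider the cost functional
$$\mathcal J(g)=\beta_0\|F(g)-\nu\|_\lambda^2+\beta_1\int_I\gamma\,|\tau(g)-\tau_*|^2dx+\beta_2\|u(g)-u_*\|_{L_2(Q)}^2.\tag{1.8}$$

Let $\mathcal H\subset L_2(\Sigma)$ be a Hilbert space with $\|\cdot\|\le\|\cdot\|_{\mathcal H}$. The control set $U\subset\mathcal H\cap L_2^+$ is nonempty, closed and convex, with diameter at most $R$ in $\mathcal H$. Examples are a box in $L_2(\Sigma)$, or the nonnegative part of a Sobolev ball such as the one in [1]. The gradient method is
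$$g_{k+1}=P_U\big(g_k-\alpha\nabla\mathcal J(g_k)\big),\qquad g_0\in U,\tag{1.9}$$
where the gradient and the projection $P_U$ are taken in $\mathcal H$.

### 1.3 Linearized and Adjoint Problems

Given $g\in L_2^+$ and $\tau=\tau(g)$, define the increasing family of closed subspaces
$$V(t)=\{v\in W_2^1(\Omega):\ v=0\text{ a.e. on }\{x\in I:\tau(x)\ge t\}\}.$$

**Definition 1.2.** The linearized state in the direction $h\in L_2(\Sigma)$ is a function $z=z[g;h]\in W_2^{1,1}(Q)$ with $z(\cdot,0)=0$ such that, for a.e. $t$, we have $z(t)\in V(t)$ and
$$\int_\Omega(z_tv+a\nabla z\cdot\nabla v)\,dx=\int_\Gamma Hv\qquad\text{for all }v\in V(t).\tag{1.10}$$

This is the heat equation in the liquid, with zero Dirichlet data on the free boundary. The choice $v=z(t)$ shows that $z$ is unique. It depends on $g$ only through $\tau$.

**Definition 1.3.** Let $\ell$ be a bounded linear functional on $L_2(0,T;W_2^1(\Omega))$ and let $\eta\in W_2^1(\Omega)$. An adjoint state is a function $p\in L_2(0,T;W_2^1(\Omega))$ with $p(t)-\eta\in V(t)$ for a.e. $t$, such that
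$$\int_Q(pv_t+a\nabla p\cdot\nabla v)=\ell(v)\tag{1.11}$$
for all $v\in W_2^{1,1}(Q)$ with $v(\cdot,0)=0$ and $v(t)\in V(t)$ for a.e. $t$.

This is the backward heat equation in the liquid, with source $\ell$, zero final value, and $p=\eta$ on the free boundary.

### 1.4 Formulation of the Main Results

Let $\|v\|_X=\|v\|_{L_2(Q)}+\sup_t\|v(t)\|_{L_1(\Omega)}$.

**Theorem 1.1.** *The linearized state exists for all $g\in L_2^+$ and $h\in L_2(\Sigma)$, and $\|z[g;h]\|_{W_2^{1,1}(Q)}\le C\|h\|$. For all $g,\tilde g\in L_2^+$ the following statements hold.*

**(a)** *The free boundary is Lipschitz in the control:*
$$\|\tau(\tilde g)-\tau(g)\|_{L_\infty(I)}\le C\|\tilde g-g\|.$$

**(b)** *The map $g\mapsto w(g)$ is Fréchet differentiable, with a globally Lipschitz derivative:*
$$\|w(\tilde g)-w(g)-z[g;\tilde g-g]\|_X\le C\|\tilde g-g\|^2,\tag{1.12}$$
$$\|z[\tilde g;h]-z[g;h]\|_X\le C\|\tilde g-g\|\,\|h\|.\tag{1.13}$$
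*The remainder in (1.12) is nonnegative.*

**(c)** *The temperature $u(g)$ is Fréchet differentiable with values in $L_p(Q)$, $1\le p<2$, and its derivative is $z_t$. The map $F:L_2^+\to L_2(\Sigma)$ has the bounded, globally Lipschitz Fréchet derivative $F'(g)h=z_t|_\Sigma$.*

**Theorem 1.2.** *The functional $\mathcal J$ is continuously Fréchet differentiable on $L_2^+$ and attains its minimum on $U$. For each $g$ and $h$ there is a function $\sigma$ on $I$, linear in $h$, with $|\sigma|\le C\|h\|$, such that*
$$\mathcal J'(g)h=2\beta_0(F(g)-\nu,z_t)_\lambda+2\beta_1\int_I\gamma(\tau-\tau_*)\sigma\,dx+2\beta_2\int_Q(u-u_*)z_t.\tag{1.14}$$
*An adjoint state exists for all $\ell$ and $\eta$, and*
$$\ell(z)-\int_I\gamma\sigma\eta\,dx=\int_\Sigma Hp.\tag{1.15}$$

The function $\sigma$ is the variation of the melting time. Suppose the residuals in (1.14) are smooth and the two temperature residuals vanish at $t=T$. After an integration by parts in $t$, (1.14) has the form of the left side of (1.15), so the $L_2$ gradient is $\int_t^Tp\,dt'$ on $\Sigma$. Such residuals are dense, and the general case follows by continuity.

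**Theorem 1.3 (ISP1).** *The map $F$ is injective, and*
$$\|\tau(\tilde g)-\tau(g)\|^2_{L_\infty(I)}\le C\|\tilde g-g\|\,\|F(\tilde g)-F(g)\|.\tag{1.16}$$
*There is a constant $C_*$, depending only on the data, with the following property. Let $\lambda\ge C_*R$, $\mathcal J=\frac12\|F(g)-\nu\|_\lambda^2$, and $0<\alpha\le M^{-2}$, where $\|F'(g)h\|_\lambda\le M\|h\|_{\mathcal H}$ on $U$. Let $g_*\in U$, and let $g_0\in U$ be arbitrary.*

**(a)** *If $\nu=F(g_*)$, then $g_*$ is the only stationary point of $\mathcal J$ on $U$. The iterates (1.9) converge weakly to $g_*$, $\tau(g_k)\to\tau(g_*)$ in $L_\infty(I)$, and $\sum_k\mathcal J(g_k)\le R^2/\alpha$.*

**(b)** *If $\|\nu-F(g_*)\|_\lambda\le\varepsilon$ with $\varepsilon>0$, then $\|F(g_k)-\nu\|_\lambda\le10\varepsilon$ for some $k\le R^2/(25\alpha\varepsilon^2)$. For such $k$,*
$$\|\tau(g_k)-\tau(g_*)\|_{L_\infty(I)}\le C(Re^{\lambda T}\varepsilon)^{1/2}.$$

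**Theorem 1.4 (ISP2).** *Suppose that $\tau_*$ is produced by some control in $U$. Let $p_*$ be an adjoint state for the front $\tau_*$ with $\ell(v)=\int_Qv$ and $\eta=0$. Then*
$$\mathcal I(g)=\int_Qw(g)-\int_\Sigma Gp_*$$
*is convex, its gradient has a Lipschitz constant $L\le C$, and its minimizers on $U$ are exactly the controls with $\tau(g)=\tau_*$. For $0<\alpha\le1/L$ and any $g_0\in U$, the method (1.9) applied to $\mathcal I$ satisfies*
$$\mathcal I(g_k)-\min_U\mathcal I\le\frac{R^2}{2\alpha k},\qquad\tau(g_k)\to\tau_*\ \text{ in }L_\infty(I).$$

## 2 Preliminary Results

Lemmas 2.1–2.3 concern linear equations, Lemma 2.4 constructs the state, and Lemma 2.5 excludes mushy regions.

Linear problems are understood in the energy class, and "flux" means the conormal derivative, which is zero off $\Gamma$. We use the weak maximum principle and the De Giorgi–Nash–Moser theory for measurable coefficients [18, 23, 27]. Specifically, solutions with bounded right side are locally bounded and Hölder continuous, with estimates in terms of their $L_2$ norm, and nonnegative supersolutions satisfy the weak Harnack inequality. These facts hold up to a part of $\partial\Omega$ with zero flux (nonnegative flux for supersolutions), by flattening the Lipschitz graph and reflecting evenly.

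Write $Q_t=\Omega\times(0,t)$, and let $S=\{x\in\Omega:r\le\rho(x)\le3r\}$. This shell separates $\Gamma$ from the ice.

**Lemma 2.1.** *Let $O\subset\mathbb R^d$ be open, $K\subset O$ compact, and $t\le T$. Let $v$ solve $v_t=\operatorname{div}(a\nabla v)$ in $(O\cap\Omega)\times(0,t)$. The constants below may depend on $O$ and $K$, but not on $t$.*

**(a)** *If the flux and the initial values of $v$ vanish in $O$, then $|v_t|\le C\|v\|_{L_2(Q_t)}$ on $(K\cap\overline\Omega)\times(0,t)$.*

**(b)** *If $v\ge0$, the flux is nonnegative, and $v(\cdot,0)\ge\phi_0$ in $O\cap\Omega$, then $v\ge\kappa$ on $(K\cap\Omega)\times(0,t)$.*

*Proof.* (a) Extend $v$ by zero to negative times. Since $a$ is independent of time, averages of $v$ over past times are solutions, so we may assume that $v$ is smooth in time. Test with $\zeta^2v$ and then with $\zeta^2v_t$, using nested spatial cutoffs $\zeta$. This bounds the $L_2$ norm of $v_t$ near $K$ by $C\|v\|_{L_2(Q_t)}$. The function $v_t$ is again a solution, and local boundedness applies to it.

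(b) Extend $\min(v,\phi_0)$ by $\phi_0$ to negative times. The result is a nonnegative supersolution. Apply the weak Harnack inequality along finite chains of cylinders of fixed size that start at negative times. ∎

**Lemma 2.2.** *Let $D_t-\operatorname{div}(a\nabla D)=f\in L_2$ in $Q_t$, with arbitrary flux on $\Gamma$. Suppose that $f\le0$ on $\{D>0\}$, that $D(\cdot,0)\le0$, and that $D\le0$ on $S\times(0,t)$. Then $D\le0$ on $\{\rho\ge r\}\times(0,t)$.*

*Proof.* Let $\zeta$ be Lipschitz, equal to $0$ for $\rho\le r$ and to $1$ for $\rho\ge3r$. Test with $\zeta^2D_+$. The flux term vanishes. The terms containing $\nabla\zeta$ vanish because $D_+=0$ on $S$. Hence $\int_\Omega\zeta^2D_+^2$ is nonincreasing in time, and it is zero initially. ∎

**Lemma 2.3.** *Let $q,q_t\in L_\infty(Q)$ with $q\ge0$ and $q_t\le0$, and put $\mathcal L=\partial_t-\operatorname{div}(a\nabla\cdot)+q$. Let $\psi\in L_2(\Omega)$, and let $z$ solve $\mathcal Lz=\psi$ with flux $H$ and zero initial values. Then*
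$$\mathcal Lz_t=-q_tz,\quad\text{with flux }h\text{ and initial value }\psi.\tag{2.1}$$
*Moreover, with $C$ independent of $q$,*
$$\|z\|_{W_2^{1,1}(Q)}\le C(\|\psi\|_{L_2(\Omega)}+\|h\|).\tag{2.2}$$
*If $\psi=0$, then*
$$\|z\|^2_{L_2(Q_t)}\le C\|h\|\int_0^t\|z_t\|_{L_2(\Gamma)}\,dt'.\tag{2.3}$$
*If $h=0$ and $\psi\ge0$, then $z\ge0$, $z_t\ge0$, and $\|z_t(t)\|_{L_1(\Omega)}\le\|\psi\|_{L_1(\Omega)}$.*

*Proof.* Solve the linear problem $\mathcal L\zeta+q_t\int_0^t\zeta=0$ with flux $h$ and initial value $\psi$. Integration in time shows that $\int_0^t\zeta$ solves the problem for $z$. This proves (2.1).

We may therefore test the equation for $z$ with $z_t$:
$$\int_{Q_t}\Big(z_t^2-\tfrac12q_tz^2\Big)+\frac12\int_\Omega(a\nabla z\cdot\nabla z+qz^2)(t)=\int_\Omega\psi z(t)+\int_\Gamma Hz(t)-\int_0^t\!\!\int_\Gamma hz .$$
The terms containing $q$ and $q_t$ are nonnegative. The trace inequality and the bound $\sup_t\|H(t)\|_{L_2(\Gamma)}\le\sqrt T\|h\|$ now give (2.2).

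For $\psi=0$, testing with $z$ gives $\frac12\|z(t)\|^2_{L_2(\Omega)}\le\int_0^t\int_\Gamma Hz$. Writing $z=\int_0^tz_t$ on $\Gamma$, we obtain (2.3).

For $h=0$ and $\psi\ge0$, the maximum principle gives $z\ge0$, and then $z_t\ge0$ by (2.1). Testing with $1$ gives $\int_\Omega(z_t+qz)=\int_\Omega\psi$. ∎

Fix a smooth nondecreasing function $\theta$ on $\mathbb R$, with bounded derivatives, such that $\theta(s)=1-e^{-s}$ for $s\ge0$. For $\delta>0$ let $w^\delta=w^\delta(g)$ solve
$$w^\delta_t-\operatorname{div}(a\nabla w^\delta)+\gamma\,\theta(w^\delta/\delta)=\phi,\quad\text{with flux }G\text{ and zero initial values}.\tag{2.4}$$

**Lemma 2.4.** **(a)** *The map $g\mapsto w^\delta$ is of class $C^\infty$ from $L_2(\Sigma)$ to $W_2^{1,1}(Q)$, and also to $L_\infty(I\times(0,T))$.*

**(b)** *For $g\in L_2^+$, put $u^\delta=w^\delta_t$ and $q=\gamma\delta^{-1}e^{-w^\delta/\delta}$. Then $u^\delta\ge0$, and $\mathcal Lu^\delta=0$ with flux $g$ and initial value $\phi$. Moreover, $q$ satisfies the hypotheses of Lemma 2.3, and*
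$$q_t=-qu^\delta/\delta,\qquad u^\delta\ge\kappa\ \text{ on }\{\rho\le3r\}\times(0,T).\tag{2.5}$$

**(c)** *For $g\in L_2^+$ there is a unique weak solution $w$, and $w^\delta\to w$ weakly in $W_2^{1,1}(Q)$ as $\delta\to0$. Its temperature $u$ is nonnegative, belongs to $L_2(0,T;W_2^1(\Omega))$, is bounded away from $\Gamma$, and satisfies the lower bound in (2.5). For $h=\tilde g-g$ and $v=w(\tilde g)-w(g)$,*
$$\tfrac12\|v(t)\|_{L_2(\Omega)}^2\le\int_0^t\!\!\int_\Gamma Hv.\tag{2.6}$$

*Proof.* (a) Let $u^0$ and $w^0=\int_0^tu^0$ be the solutions for $\gamma=0$. The part of $u^0$ generated by $\phi$ is bounded. By Lemma 2.1(a), the part generated by $g$ is bounded by a constant times $\|g\|$ at any positive distance from $\Gamma$. Thus $g\mapsto w^0$ is a continuous affine map into both spaces.

Let $\mathcal K$ be the solution operator of the linear equation with zero flux and zero initial values. It maps $L_\infty(Q)$ boundedly into $W_2^{1,1}(Q)$, and $\|\mathcal Kf(t)\|_\infty\le\int_0^t\|f\|_\infty$. Problem (2.4) reads
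$$w^\delta+\mathcal K[\gamma\theta(w^\delta/\delta)]=w^0.$$
Restricted to $I\times(0,T)$, this is a Volterra equation in $L_\infty$. It and its linearization are uniquely solvable by iteration. The implicit function theorem gives (a).

(b) Put $q=\gamma\delta^{-1}\theta'(w^\delta/\delta)\ge0$, so that $\gamma\theta(w^\delta/\delta)=\int_0^tqw_t^\delta$. Solve the linear heat problem with source $-qw^\delta_t$, flux $g$ and initial value $\phi$. The time integral of its solution equals $w^\delta$. Hence $\mathcal Lu^\delta=0$, and the maximum principle gives $0\le u^\delta\le u^0$. It follows that $w^\delta\ge0$, that $q$ has the stated form, and that $q_t$ is bounded. The lower bound follows from (1.6) and Lemma 2.1(b).

(c) Since $q\ge0$, the functions $u^\delta$ are bounded in $L_2(0,T;W_2^1(\Omega))$ uniformly in $\delta$. Along a subsequence, $w^\delta\to w$ weakly in $W_2^{1,1}(Q)$ and almost everywhere, and $\theta(w^\delta/\delta)\to\chi$ weakly. Then $\chi=1$ on $\{w>0\}$, identity (1.7) holds, and the bounds on $u^\delta$ pass to the limit.

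Any two weak solutions satisfy $(\tilde\chi-\chi)(\tilde w-w)\ge0$. Testing the difference of their identities with $v$ gives (2.6). This implies uniqueness and convergence of the whole family. ∎

The next lemma is obvious for smooth coefficients. For measurable ones we use the quadratic growth argument familiar from the obstacle problem; compare [8].

**Lemma 2.5.** *We have $\chi=\mathbf 1_{\{t>\tau(x)\}}$ a.e. on $I\times(0,T)$.*

*Proof.* For a.e. $t$, the function $w=w(\cdot,t)\ge0$ solves $-\operatorname{div}(a\nabla w)=f$, where $f=\phi-\gamma\chi-u$ is locally bounded in $\Omega$. Let $x_0\in\{w=0\}$ be a density point of this set and a Lebesgue point of $f$.

For small $s$, the Harnack inequality gives $\sup_{B_{2s}(x_0)}w\le C(w(x_0)+s^2)=Cs^2$; here $C$ may depend on the local bound for $f$. Caccioppoli's inequality then gives $\int_{B_s}|\nabla w|^2\le Cs^{d+2}$. Since $\nabla w=0$ a.e. on $\{w=0\}$, the Cauchy–Schwarz inequality yields $\int_{B_s}|\nabla w|=o(s^{d+1})$. Testing the equation with a cutoff at scale $s$ shows that $f(x_0)=0$.

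Almost everywhere on $\{w=0\}\cap(I\times(0,T))$ we have $u=\phi=0$, so $\chi=0$ there. Finally, $w$ is nondecreasing in $t$. ∎

## 3 Proofs of the Main Results

### 3.1 Estimate of the Free Boundary and its Consequences

A change of the control can be absorbed into a shift in time.

**Theorem 3.1.** *Let $w=w(g)$, $\tilde w=w(\tilde g)$ and $\varepsilon=C\|\tilde w-w\|_{L_2(Q)}$, with a suitable $C$. Then*
$$\tilde w(x,t)\le w(x,t+\varepsilon)\qquad\text{for }\rho(x)\ge r,\ 0<t<T-\varepsilon.\tag{3.1}$$
*Consequently,*
$$\|\tau(\tilde g)-\tau(g)\|_{L_\infty(I)}\le C\|\tilde w-w\|_{L_2(Q)}.\tag{3.2}$$

*Proof.* Lemma 2.1(a), with $O=\{r/2<\rho<4r\}$, gives $|\tilde w-w|\le C_1\|\tilde w-w\|_{L_2(Q)}$ on $S\times(0,T)$. On $S$ we also have $w(t+\varepsilon)-w(t)\ge\kappa\varepsilon$.

Take $C=C_1/\kappa$ and $D(t)=\tilde w(t)-w(t+\varepsilon)$. Then $D\le0$ on $S$ and at $t=0$. The right side of the equation for $D$ is $\gamma(\chi(t+\varepsilon)-\tilde\chi(t))$. It is nonpositive where $D>0$, because there $\tilde w>0$ and so $\tilde\chi=1$. Lemma 2.2 gives (3.1).

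If $\tau(\tilde g)(x)<T-\varepsilon$, then (3.1) implies $\tau(g)(x)\le\tau(\tilde g)(x)+\varepsilon$. Otherwise the same inequality follows from $\tau(g)\le T$. Exchanging $g$ and $\tilde g$ proves (3.2). ∎

For $g\in L_2^+$, the derivative $z^\delta[g;h]=Dw^\delta(g)h$ solves $\mathcal Lz^\delta=0$ with flux $H$ and zero initial values. Integrate (2.2) along a segment in $L_2^+$ and let $\delta\to0$. This gives
$$\|w(\tilde g)-w(g)\|_{W_2^{1,1}(Q)}\le C\|\tilde g-g\|.\tag{3.3}$$
Theorem 1.1(a) follows from (3.2) and (3.3).

**Corollary 3.1.** *If $g_k\to g$ weakly in $L_2(\Sigma)$ and $g_k\ge0$, then $w(g_k)\to w(g)$ in $L_2(Q)$ and $\tau(g_k)\to\tau(g)$ in $L_\infty(I)$. Moreover, $u(g_k)\to u(g)$ weakly in $L_2(Q)$ and $F(g_k)\to F(g)$ weakly in $L_2(\Sigma)$.*

*Proof.* By (3.3), the traces of $w(g_k)-w(g)$ are precompact in $L_2(\Sigma)$. Hence the right side of (2.6) tends to zero, which proves the first claim. The second follows from (3.2). The last two follow because $u(g_k)$ is bounded in $L_2(0,T;W_2^1(\Omega))$. ∎

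### 3.2 Estimate of the Second Variation and its Consequences

The following estimate is the core of the paper. The source in the equation for the second variation has a coefficient of size $\delta^{-2}$, but the estimate is uniform in $\delta$.

**Theorem 3.2.** *Let $g\in L_2^+$ and $\delta>0$. There is a function $Y\ge0$ with $\|Y\|_X\le C$ and the following property. For $h_1,h_2\in L_2(\Sigma)$ put $z_i=z^\delta[g;h_i]$ and $y=D^2w^\delta(g)[h_1,h_2]$. Then for every $t\le T$*
$$|y|\le C\,\|z_1\|_{L_2(Q_t)}\|z_2\|_{L_2(Q_t)}\,Y\qquad\text{in }Q_t.\tag{3.4}$$
*The constants do not depend on $g$ or $\delta$. If $h_1=h_2$, then $y\ge0$.*

*Proof.* Since $\theta''=-\theta'$ on $[0,\infty)$, differentiating (2.4) twice gives
$$\mathcal Ly=\delta^{-1}q\,z_1z_2,\tag{3.5}$$
with zero flux and zero initial values. The last assertion follows from the maximum principle.

*Step 1: the majorant.* Let $Z$ solve $\mathcal LZ=\phi$ with zero flux and zero initial values, and put $Y=Z_t$. By Lemma 2.3, $Z\ge0$, $Y\ge0$ and $\|Y\|_X\le C$. By (2.1) and (2.5),
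$$\mathcal LY=\delta^{-1}q\,u^\delta Z,\quad\text{with zero flux and initial value }\phi.\tag{3.6}$$
Since $q=0$ on $\{\rho<4r\}$, Lemma 2.1(b) gives $Y\ge\kappa$ on $S\times(0,T)$. Hence $Z(x,t')\ge\kappa t'$ for $x\in S$.

*Step 2: first variations.* Fix $t$ and put $m_i=\|z_i\|_{L_2(Q_t)}$. Lemma 2.1(a) gives $|z_i(x,t')|\le Cm_it'$ on $S\times(0,t)$. By (2.5) and Step 1, for a suitable $C_2$,
$$|z_i|\le C_2m_iP\quad\text{on }S\times(0,t),\qquad\text{for both }P=u^\delta\text{ and }P=Z.$$
In both cases $\mathcal LP\ge0$ and $P(\cdot,0)\ge0$. So $D=\pm z_i-C_2m_iP$ satisfies $D_t-\operatorname{div}(a\nabla D)\le-qD$, and Lemma 2.2 applies. It yields
$$|z_1|\le C_2m_1u^\delta,\qquad|z_2|\le C_2m_2Z\qquad\text{on }I\times(0,t).\tag{3.7}$$

*Step 3: comparison.* The potential $q$ vanishes outside $I$. By (3.5)–(3.7), the functions $C_2^2m_1m_2Y\pm y$ are supersolutions for $\mathcal L$ in $Q_t$. They have zero flux and nonnegative initial values, so they are nonnegative. ∎

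By (2.2) and (3.4), $\|D^2w^\delta(g)[h_1,h_2]\|_X\le C\|h_1\|\,\|h_2\|$ on the convex set $L_2^+$. Taylor's formula gives the following consequence.

**Corollary 3.2.** *Inequalities (1.12) and (1.13) hold for $w^\delta$ and $z^\delta$, uniformly in $\delta$, and the remainder in (1.12) is nonnegative.*

### 3.3 Proof of Theorem 1.1

Part (a) was proved in Section 3.1.

*Part (b).* Fix $g$. By (2.2), along a subsequence $z^\delta[g;h]$ converges weakly in $W_2^{1,1}(Q)$, for every $h$, to a bounded linear function $z[g;h]$ of $h$. The norm of $X$ is lower semicontinuous under this convergence. Thus Corollary 3.2 gives (1.12), with a nonnegative remainder.

For $h\ge0$, (1.12) and (3.3) show that
$$v_s=s^{-1}\big(w(g+sh)-w(g)\big)\to z[g;h]\quad\text{weakly in }W_2^{1,1}(Q)\text{ as }s\downarrow0 .$$
So the limit operator does not depend on the subsequence. The whole family $z^\delta$ therefore converges, and (1.13) follows.

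It remains to check Definition 1.2. By linearity we may assume $h\ge0$. By part (a), $v_s=0$ on $\{x\in I,\ t<\tau(x)-Cs\|h\|\}$. Hence $z(t)\in V(t)$ for a.e. $t$.

Let $v\in V(t_0)$ and $t>t_0+Cs\|h\|$. By part (a) and Lemma 2.5, the phase functions of $g$ and $g+sh$ both equal $1$ at time $t$ on $\{x\in I:v(x)\ne0\}$. Subtracting the identities (1.7), we see that $v_s$ satisfies (1.10) with this test function. Letting $s\downarrow0$, we obtain (1.10) for a.e. $t$ and all $v\in V(t_0)$ with rational $t_0<t$.

For each $v$ in a countable dense subset of $W_2^1(\Omega)$, the function $t\mapsto\operatorname{dist}(v,V(t))$ is monotone. Outside a countable set of times all these functions are continuous, and at such times $\bigcup_{t_0<t}V(t_0)$ is dense in $V(t)$. This proves (1.10).

*Part (c).* Put $h=\tilde g-g$ and $e=w(\tilde g)-w(g)-z[g;h]$. By (3.3), $\|e_t\|_{L_2(Q)}\le C\|h\|$.

The function $w=w(g)$ is continuous in $Q$. Given $\varepsilon>0$, choose a compact set $K\subset\{w>0\}$ with $|\{w>0\}\setminus K|<\varepsilon$. By the interior Hölder estimate and (3.3), $w(\tilde g)>0$ in a fixed neighborhood of $K$ when $\|h\|$ is small. There $w(\tilde g)-w$ solves the homogeneous heat equation. So does $z$, which is a difference of limits of quotients $v_s$. The interior energy estimates and (1.12) give
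$$\|e_t\|_{L_2(K)}\le C_K\|e\|_{L_2(Q)}\le C_K\|h\|^2.$$

On the set $\{t<T-\varepsilon,\ w(x,t+\varepsilon)=0\}$ we have $\rho>3r$. By (3.1), both $w(\tilde g)$ and $z$ vanish there for small $\|h\|$, and hence so does $e_t$. The rest of $Q$ has measure at most $C\varepsilon$. Hölder's inequality gives
$$\limsup_{\|h\|\to0}\|e_t\|_{L_p(Q)}/\|h\|\le C\varepsilon^{1/p-1/2}.$$
Since $\varepsilon$ is arbitrary, $u(g)$ is differentiable in $L_p(Q)$.

Finally, consider any of the functions
$$e,\qquad z[\tilde g;h]-z[g;h],\qquad z-z^0,\qquad w^\delta-w,\qquad z^\delta-z,$$
where $z^0$ is the linearized state for $\gamma=0$. Each solves the homogeneous equation in $\{\rho<4r\}$ with zero flux and zero initial values. For each such function $v$, Lemma 2.1(a) gives
$$\|v_t\|_{L_\infty(\Sigma)}\le C\|v\|_{L_2(Q)}.\tag{3.8}$$
We also have $\|z^0_t|_\Sigma\|\le C\|h\|$. The first three functions in the list therefore give the assertions about $F$. The last two show that $F_\delta(g):=u^\delta|_\Sigma$ satisfies
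$$F_\delta(g)\to F(g),\qquad F_\delta'(g)h\to F'(g)h\qquad\text{strongly in }L_2(\Sigma).\tag{3.9}$$
∎

### 3.4 Proof of Theorem 1.2

Existence of a minimizer follows from Corollary 3.1. The first term of $\mathcal J$ is continuously differentiable by Theorem 1.1(c).

For the other two terms, let $\Phi$ be either $u:L_2^+\to L_2(Q)$ or $\tau:L_2^+\to L_2(I,\gamma\,dx)$. Both maps are Lipschitz. We claim that $g\mapsto(\Phi(g),y)$ is continuously differentiable for every $y$ in the target space.

It suffices to prove this for a dense set of $y$. Indeed, the Lipschitz constant of $(\Phi(g),y-y')$ is at most $C$ times the norm of $y-y'$. Splitting $h=h_+-h_-$, we see that the derivatives converge uniformly on $L_2^+$ as $y'\to y$.

For $\Phi=u$, take $y\in C_c^\infty(Q)$. Then $(u,y)=-(w,y_t)$, and Theorem 1.1(b) applies.

For $\Phi=\tau$, integrate (1.7) in time and use Lemma 2.5. For $\eta\in W_2^1(\Omega)$ this gives
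$$\int_I\gamma\tau\eta\,dx=\int_\Omega w(T)\eta\,dx+\int_Qa\nabla w\cdot\nabla\eta-\int_\Sigma G\eta+T\int_\Omega(\gamma-\phi)\eta\,dx.\tag{3.10}$$
Take $\eta$ solving $\eta-\varepsilon\operatorname{div}(a\nabla\eta)=\psi$ with zero flux, where $\psi\in L_\infty(\Omega)$ and $\varepsilon>0$. These functions are dense in $L_2(\Omega)$. Both $\eta$ and $\operatorname{div}(a\nabla\eta)$ are bounded, so the terms of (3.10) containing $w$ form a bounded linear functional on $X$. Theorem 1.1(b) again applies, and the claim is proved.

The claim defines uniformly bounded linear operators $\Phi'(g)$ such that $g\mapsto\Phi'(g)^*y$ is continuous for each $y$. We have $u'(g)h=z_t$, and we set $\sigma=\tau'(g)h$. For $h\ge0$, $\sigma$ is the weak limit of difference quotients. Theorem 1.1(a) and linearity therefore give $|\sigma|\le C\|h\|$. Passing to the limit in (3.10) gives, for all $\eta\in W_2^1(\Omega)$,
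$$\int_I\gamma\sigma\eta\,dx=\int_Q(z_t\eta+a\nabla z\cdot\nabla\eta)-\int_\Sigma H\eta.\tag{3.11}$$

For a fixed target $y_*$, with norms taken in the target space,
$$|\Phi(\tilde g)-y_*|^2-|\Phi(g)-y_*|^2=2\big(\Phi(\tilde g)-\Phi(g),\,\Phi(g)-y_*\big)+O(\|\tilde g-g\|^2).$$
Applying the claim with $y=\Phi(g)-y_*$ proves Fréchet differentiability and (1.14). The gradient $2\Phi'(g)^*(\Phi(g)-y_*)$ is continuous, since $\Phi$ is continuous and the operators $\Phi'(g)^*$ are uniformly bounded and strongly continuous.

To construct $p$ we use Lions' lemma [24]. Let $B$ be a bilinear form on $E\times E_0$, where $E$ is a Hilbert space and $E_0\subset E$ is a subspace with a stronger norm. Suppose that $B$ is continuous in its first argument and coercive on $E_0$. Then every bounded linear functional on $E_0$ equals $B(\hat p,\cdot)$ for some $\hat p\in E$.

Let $E$ consist of the $\hat p\in L_2(0,T;W_2^1(\Omega))$ with $\hat p(t)\in V(t)$ for a.e. $t$. Let $E_0$ be the test space of (1.11), with squared norm $\|v\|_E^2+\|v(T)\|_{L_2(\Omega)}^2$. Put
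$$B(\hat p,v)=\int_Qe^{-t}(\hat pv_t+a\nabla\hat p\cdot\nabla v).$$
Integration by parts in $t$ shows that $B$ is coercive. The functional $\ell(v)-\int_\Omega\eta v(T)-\int_Qa\nabla\eta\cdot\nabla v$ is bounded on $E_0$. With the resulting $\hat p$, the function $p=\eta+e^{-t}\hat p$ is an adjoint state.

Now take $v=z$ in (1.11) and $v=p(t)-\eta$ in (1.10). Subtracting the two identities and using (3.11) gives (1.15). ∎

### 3.5 Proof of Theorem 1.3

For $v=w(\tilde g)-w(g)$ we have $v|_\Sigma=\int_0^t(F(\tilde g)-F(g))$. So (2.6) gives
$$\|v\|^2_{L_2(Q)}\le C\|\tilde g-g\|\,\|F(\tilde g)-F(g)\|.$$
Together with (3.2), this proves (1.16). If $F(\tilde g)=F(g)$, then $v=0$. Testing (1.7) with functions supported in $\{\rho<4r\}$ then gives $\tilde G=G$, so $F$ is injective.

The convergence rests on a tangential cone condition that holds on all of $U$.

**Lemma 3.1.** *There is $C_*$ such that, for $g,\tilde g\in L_2^+$ and $\lambda\ge C_*\|\tilde g-g\|$,*
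$$\|F(\tilde g)-F(g)-F'(g)(\tilde g-g)\|_\lambda\le\tfrac14\|F(\tilde g)-F(g)\|_\lambda.\tag{3.12}$$

*Proof.* Let $h=\tilde g-g\neq0$. For $0\le s\le1$ put
$$z_s=z^\delta[g+sh;h],\qquad y_s=\partial_sz_s,\qquad A(s)=\partial_tz_s|_\Sigma=F_\delta'(g+sh)h.$$
The function $y_s$ solves the homogeneous equation in $\{\rho<4r\}$ with zero flux and zero initial values. We apply in turn Lemma 2.1(a), Theorem 3.2 and (2.3):
$$\|A'(s)(t)\|_{L_2(\Gamma)}\le C\|y_s\|_{L_2(Q_t)}\le C\|z_s\|^2_{L_2(Q_t)}\le C_3\|h\|\int_0^t\|A(s)(t')\|_{L_2(\Gamma)}\,dt'.$$
By Young's convolution inequality, integration from $0$ to $t$ has norm at most $1/\lambda$ in $L_2(e^{-2\lambda t}dt)$. With $C_*=6C_3$ we get $\|A'(s)\|_\lambda\le\frac16\|A(s)\|_\lambda$. Gronwall's inequality yields
$$\|A(s)-A(0)\|_\lambda\le(e^{1/6}-1)\|A(0)\|_\lambda\le\tfrac15\|A(0)\|_\lambda.$$
Since $F_\delta(\tilde g)-F_\delta(g)=\int_0^1A(s)\,ds$, the remainder for $F_\delta$ is at most $\frac15\|A(0)\|_\lambda$. It follows that $\|A(0)\|_\lambda\le\frac54\|F_\delta(\tilde g)-F_\delta(g)\|_\lambda$. This proves (3.12) for $F_\delta$, and (3.9) allows us to let $\delta\to0$. ∎

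Let $\|\nu-F(g_*)\|_\lambda\le\varepsilon$, where $\varepsilon\ge0$. For $g\in U$ put $b=\|F(g)-\nu\|_\lambda$. By (3.12) with $\tilde g=g_*$,
$$(\nabla\mathcal J(g),g-g_*)_{\mathcal H}=\big(F(g)-\nu,\,F'(g)(g-g_*)\big)_\lambda\ge\tfrac34b^2-\tfrac54b\varepsilon.\tag{3.13}$$
Also $\|\nabla\mathcal J(g)\|_{\mathcal H}\le Mb$, and $P_U$ is nonexpansive. Writing $b_k$ for the residual of $g_k$, we obtain
$$\|g_{k+1}-g_*\|_{\mathcal H}^2\le\|g_k-g_*\|_{\mathcal H}^2-\tfrac\alpha2\,b_k(b_k-5\varepsilon).\tag{3.14}$$

(a) Let $\varepsilon=0$. At a stationary point the left side of (3.13) is nonpositive, so $b=0$ and $g=g_*$. Summing (3.14) gives $\sum_k\mathcal J(g_k)\le R^2/\alpha$. By Corollary 3.1, every weak cluster point $\hat g$ of the iterates satisfies $F(\hat g)=\nu$, and hence equals $g_*$. The convergence of $\tau(g_k)$ follows from (1.16).

(b) While $b_k>10\varepsilon$, each step lowers $\|g_k-g_*\|^2_{\mathcal H}$ by more than $25\alpha\varepsilon^2$. This bounds the number of such steps by $R^2/(25\alpha\varepsilon^2)$. Once $b_k\le10\varepsilon$, we have $\|F(g_k)-F(g_*)\|\le11e^{\lambda T}\varepsilon$, and (1.16) applies. ∎

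### 3.6 Proof of Theorem 1.4

Let $\tau_*=\tau(g_*)$ with $g_*\in U$, and put $\mathcal E(g)=\int_Qw(g)$. By Theorem 1.1(b), $\mathcal E$ is convex and has a Lipschitz gradient. By (1.15), $\mathcal E'(g_*)h=\int_\Sigma Hp_*$. Therefore
$$\mathcal I(g)-\mathcal I(g_*)=\mathcal B(g,g_*):=\int_Q\big(w(g)-w(g_*)-z[g_*;g-g_*]\big),$$
and the integrand is nonnegative. In particular, $g_*$ is a minimizer.

If $\tau(g)=\tau_*$, then $z[g;\cdot]=z[g_*;\cdot]$. Hence $\mathcal B(g,g_*)+\mathcal B(g_*,g)=0$, and $g$ is a minimizer too.

Conversely, suppose that $\mathcal B(g,g_*)=0$. Then the integrand vanishes. On $\{x\in I,\ t<\tau_*(x)\}$ both $w(g_*)$ and $z[g_*;g-g_*]$ are zero, so $w(g)$ is zero there. Thus $\tau(g)\ge\tau_*$. The convex function $\mathcal E$ agrees at $g$ with its tangent at $g_*$, so it is affine on the segment joining them. Hence $\mathcal B(g_*,g)=0$ as well, and the same argument gives $\tau_*\ge\tau(g)$.

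The rate follows from the usual argument for convex functionals. For $\alpha\le1/L$ and $f\in U$, the Lipschitz bound on the gradient, the defining property of $P_U$, and convexity give
$$\mathcal I(g_{k+1})\le\mathcal I(f)+\frac1{2\alpha}\big(\|g_k-f\|_{\mathcal H}^2-\|g_{k+1}-f\|_{\mathcal H}^2\big).$$
The choice $f=g_k$ shows that $\mathcal I(g_k)$ is nonincreasing. Taking $f=g_*$ and summing gives the stated rate.

By Corollary 3.1, every weak cluster point of $(g_k)$ is a minimizer, and so has melting time $\tau_*$. The same corollary then gives $\tau(g_k)\to\tau_*$ in $L_\infty(I)$. ∎
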